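\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\Xo}{X^\circ}
\newcommand{\Sb}{\underline S_\beta}
\newcommand{\NA}{\mathrm{NA}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\title[Log $K$-stability for cscK cone metrics]{A direct proof of log $K$-stability for constant scalar curvature K\"ahler cone metrics}
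\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aoi, Hashimoto and Zheng proved that a polarised pair with a constant scalar curvature K\"ahler cone metric is log $K$-polystable and $G$-uniformly log $K$-stable. We give a short proof which does not use the properness theorem, the uniqueness of the metric, or the regularity of weak minimisers. It rests on a local lower bound for the log $K$-energy, obtained by applying Young's inequality to the entropy. Each stability statement follows from this bound by convexity along one geodesic ray.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Yau--Tian--Donaldson conjecture relates constant scalar curvature K\"ahler (cscK) metrics to algebro-geometric stability. This article concerns the direction which leads from a metric to stability, in the logarithmic setting introduced by Donaldson \cite{Don}.

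Let $X$ be a connected projective manifold of dimension $n$, let $L$ be an ample line bundle, and let $D$ be a smooth divisor, possibly empty. Fix $0<\beta<1$. We write $G=\mathrm{Aut}_0((X,L);D)$ for the identity component of the group of automorphisms of $X$ which lift to $L$ and preserve $D$. Our aim is a simple proof of the main theorem of Aoi--Hashimoto--Zheng.

\begin{thm}[{\cite[Theorem 4.1]{AHZ}}]\label{main}
If $((X,L);D)$ carries a cscK cone metric $\om$ of angle $2\pi\beta$, then $G$ is reductive and, with angle $2\pi\beta$, the pair is
\begin{enumerate}
\item log $K$-semistable;
\item log $K$-polystable;
\item $G$-uniformly log $K$-stable;
\item uniformly log $K$-stable, provided that $G$ is trivial.
\end{enumerate}
\end{thm}

\begin{rem}
The value $\beta=1$ is also allowed in \cite{AHZ}. Neither the metric nor the Donaldson--Futaki invariant then sees $D$, and the theorem is to be read with $D=\emptyset$, a case which we cover. This reading is necessary for (2)--(4), as $\mathbb P^1$ with three marked points shows.
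\end{rem}

The proof in \cite{AHZ} starts from Zheng's theorem that the log $K$-energy is coercive modulo $G$ \cite{Z2}. That theorem depends on the regularity of weak minimisers, and on the uniqueness theorem of \cite{Z1}, which needs asymptotics of the metric along $D$ and a Fredholm theory for a fourth order operator. Polystability is then deduced by adapting Berman--Darvas--Lu \cite{BDL20}. For $G$-uniform stability one uses Hisamoto's slope formula for the reduced $J$-functional \cite{His} and a result of Yu \cite[Proposition B.1]{Li}. When $D=\emptyset$, coercivity was proved in \cite{BDL20} by a continuity method in the finite energy space, building on \cite{BB,DR}. It also underlies the recent forms of the correspondence in \cite{BJ,Tru}.

We replace these steps by one local inequality. Let $\nu$ be the log $K$-energy and $I$ be Aubin's functional, both based at $\om$. Call a potential $\phi$ \emph{balanced} if every Killing potential of $\om$ has the same integral against $\om_\phi^n$ as against $\om^n$.

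\begin{thm}[Theorem \ref{local}]
There is $c>0$ such that $\nu(\phi)\ge cI(\phi)$ for every balanced bounded $\om$-psh function $\phi$ for which $I(\phi)$ is sufficiently small.
\end{thm}

To prove this we divide a sequence of counterexamples by $\sqrt I$ and take a weak limit $u$. A single lower bound for the entropy shows that no energy is lost in the limit, that $\Delta u\in L^2$, and that $u$ is orthogonal to the Killing potentials. The Bochner formula then says that $u$ is itself a Killing potential, which is a contradiction. Theorem \ref{main} follows by watching the geodesic ray of a test configuration leave a small neighbourhood of the orbit of $\om$.

Apart from textbook material, we quote the following results. None of them concerns cscK metrics.
\begin{itemize}
\item Donaldson's Schauder estimate for the Laplacian (Theorem \ref{schauder}).
\item Skoda's integrability theorem in uniform form (Theorem \ref{skoda}).
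\item The convexity of the log $K$-energy (Theorem \ref{convex}).
\item The existence of the geodesic ray of a test configuration, and the slope formula (Theorem \ref{slope}).
\end{itemize}

\begin{rem}
Several ideas are borrowed. Rescaling a sequence of counterexamples is modelled on the stability of the Sobolev inequality \cite{BE}. The dual description of the entropy is central to \cite{Be13,BBEGZ}. Minimising $I-J$ over an orbit goes back to Bando--Mabuchi \cite{BM}, and Lemma \ref{aut} is the argument of Matsushima and Lichnerowicz. Convexity is used to propagate a lower bound in \cite{DR}. The recognition of a product from its ray is due to Berman \cite{Be16}; see also \cite{BDL20}. Our treatment of twists is related to a formula in \cite[Section 2]{His}. What is new, to our knowledge, is Theorem \ref{local} and its use in place of coercivity.
\end{rem}

\medskip
\noindent\textbf{Organisation of the paper.} Section \ref{sec2} describes the metric, the energy functionals and the group $G$. Section \ref{sec3} recalls the stability notions and attaches a geodesic ray to each test configuration. The local estimate and Theorem \ref{main} are proved in Section \ref{sec4}.

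\medskip
\noindent\textbf{Notation.} We put $\Xo=X\setminus D$ and $dd^c=i\p\bar\p$. K\"ahler forms lie in $2\pi C_1(L)$, and every integral over $X$ is divided by the volume of this class. Norms and the Laplacian $\Delta=\tr_\om dd^c$ refer to $\om$, and $\|\cdot\|$ is the norm of $L^2(\om^n)$.

\section{CscK cone metrics}\label{sec2}

\subsection{Definition and linear theory}
Fix a smooth K\"ahler form $\om_0$ and a volume form $\mu_0=e^{f_0}|s_D|^{2\beta-2}\om_0^n$, where $f_0$ is smooth and $s_D$ is a defining section of $D$, measured in a smooth metric. The Ricci form of $\mu_0$ on $\Xo$ extends to a smooth form $\theta$ on $X$. Put
\[
\Sb=-n\,\frac{(K_X+(1-\beta)D)\cdot L^{n-1}}{L^n}.
\]
We use the H\"older spaces of \cite{Don}, with $0<\alpha<\min\{1,\beta^{-1}-1\}$.

\begin{defn}[{\cite[Definition 3.1]{Z1}}]
A \textbf{cscK cone metric} of angle $2\pi\beta$ is a K\"ahler metric $\om=\om_0+dd^c\varphi$ on $\Xo$, with $\varphi\in C^{2,\alpha,\beta}$, which is quasi-isometric near $D=\{z_1=0\}$ to $|z_1|^{2\beta-2}i\,dz_1\wedge d\bar z_1+\sum_{j\ge2}i\,dz_j\wedge d\bar z_j$ and satisfies
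\[
\om^n=e^F\mu_0,\qquad \Delta F=\tr_\om\theta-\Sb .
\]
\end{defn}

Such a metric is fixed from now on. Let $W$ be the space of real functions on $\Xo$ with $u,du\in L^2$. The substitution $z_1\mapsto|z_1|^{\beta-1}z_1$ makes $\om$ uniformly equivalent to a Euclidean metric. Hence the Poincar\'e inequality holds, $W$ embeds compactly in $L^2$, and $W$ embeds in $L^q$ for some $q\in(2,3]$. As $D$ has real codimension two, there are cut-off functions $\chi_k\in C_c^\infty(\Xo)$, with values in $[0,1]$ and eventually equal to $1$ on each compact set, such that $\|d\chi_k\|\to0$. This has two consequences. First, $C_c^\infty(\Xo)$ is dense in $W$. Secondly, a bounded smooth function $u$ on $\Xo$ with bounded Laplacian lies in $W$, as one sees by integrating $\chi_k^2u\Delta u$ by parts.

\begin{thm}[{Donaldson \cite[Theorem 1 and Section 4]{Don}}]\label{schauder}
If $u\in W$ and $\Delta u\in C^{0,\alpha,\beta}$, then $u\in C^{2,\alpha,\beta}$. In particular $|du|$ and $|dd^cu|$ are bounded.
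\end{thm}

This applies to $F$. Thus $|dF|$ is bounded, and the form $\rho=\theta-dd^cF$, which is the Ricci form of $\om$ on $\Xo$, satisfies
\begin{equation}\label{ricci}
-C\om\le\rho\le C\om,\qquad \tr_\om\rho=\Sb .
\end{equation}

\subsection{Energy functionals}
By a \textbf{potential} we mean a bounded $\om$-psh function $\phi$ on $X$, and we write $\om_\phi=\om+dd^c\phi$. We fix a Hermitian metric $|\cdot|^2$ on $L$ with curvature $\om$ and identify $\phi$ with $|\cdot|^2e^{-\phi}$. The currents $\om$, $\rho$ and $\om_\phi$ are locally $dd^c$ of differences of bounded psh functions. Their products are therefore defined in the sense of Bedford--Taylor, put no mass on $D$, and allow integration by parts \cite{GZ}.

For a closed $(n-1,n-1)$-current $\Gamma$ of this kind, put
\[
\ip ab_\Gamma=\int da\wedge d^cb\wedge\Gamma,\qquad
\Omega_\phi=\sum_{k=0}^{n-1}\om^k\wedge\om_\phi^{n-1-k}.
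\]
Then $\om_\phi^n-\om^n=dd^c\phi\wedge\Omega_\phi$, and $\ip ab:=\ip ab_{\Omega_0}$ is the Dirichlet form of $\Delta$. Suppose that each factor of $\Gamma$ is either $\om_\phi$ or a form $\chi$ with $\pm\chi\le A\om$. Writing $\chi=(\chi+A\om)-A\om$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{cs}
|\ip ab_\Gamma|\le C(n,A)\,\ip aa_{\Omega_\phi}^{1/2}\ip bb_{\Omega_\phi}^{1/2}.
\end{equation}

We need the functionals
\begin{align*}
E(\phi)&=\frac1{n+1}\sum_{k=0}^n\int\phi\,\om^k\wedge\om_\phi^{n-k},
& J(\phi)&=\sup_X\phi-E(\phi),\\
I(\phi)&=\int\phi\,(\om^n-\om_\phi^n)=\ip\phi\phi_{\Omega_\phi},
& \cI(\phi)&=E(\phi)-\int\phi\,\om_\phi^n .
\end{align*}
There is a constant $C_0$ with $\sup\phi\le\int\phi\,\om^n+C_0$ for all $\phi$. So $J$ differs from Aubin's $J$-functional by a bounded amount, while $\cI$ is the functional usually written $I-J$. We have the standard inequalities
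\begin{equation}\label{IJ}
\begin{gathered}
\cI\le I\le(n+1)\cI,\qquad J\le(n+1)\cI+C_0,\\
|\cI(\phi)-\cI(\phi')|\le2n\sup|\phi-\phi'| .
\end{gathered}
\end{equation}
The last one holds because the differential of $\cI$ is $n(\om-\om_\phi)\wedge\om_\phi^{n-1}$.

\begin{defn}
The \textbf{log $K$-energy} is $\nu=\Ent+R$, where
\[
\Ent(\phi)=\int\log\frac{\om_\phi^n}{\om^n}\,\om_\phi^n\in[0,\infty],\qquad
R(\phi)=\Sb E(\phi)-\int\phi\,\rho\wedge\Omega_\phi .
\]
The entropy is infinite if $\om_\phi^n$ is not absolutely continuous.
\end{defn}

The usual definition has $(\om_0,\mu_0,\theta)$ in place of $(\om,\om^n,\rho)$. Integration by parts shows that the two differ by a constant, and ours has $\nu(0)=0$. Now
\[
\frac d{ds}R(s\phi)=\int\phi\,(\Sb\,\om_{s\phi}^n-n\rho\wedge\om_{s\phi}^{n-1}),
\]
and this vanishes at $s=0$ by \eqref{ricci}. Taylor's formula therefore gives
\begin{equation}\label{R}
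\begin{gathered}
R(\phi)=\ip\phi\phi_{\Theta_\phi},\\
\Theta_\phi=-n\int_0^1(1-s)\big(\Sb\,\om_{s\phi}^{n-1}-(n-1)\rho\wedge\om_{s\phi}^{n-2}\big)\,ds .
\end{gathered}
\end{equation}
In particular $|R|\le CI$, by \eqref{cs}.

\begin{thm}[{Skoda, Zeriahi \cite{Zer}; see \cite[Proposition 1.4]{BBEGZ}}]\label{skoda}
Let $\mathcal F$ be an $L^1$-compact set of $\om_0$-psh functions, all of whose Lelong numbers vanish. Then $\sup_{\psi\in\mathcal F}\int e^{-a\psi}\om_0^n<\infty$ for every $a>0$.
\end{thm}

\subsection{The automorphism group}
For a complex function $u$ on $\Xo$, let $V_u=g^{j\bar k}u_{\bar k}\,\p_j$, where $g_{j\bar k}$ are the components of $\om$.

\begin{lem}\label{bochner}
Let $a,b\in W$ with $\Delta a,\Delta b\in L^2$. Then
\[
\|\bar\p V_{a+ib}\|^2=Q(a)+Q(b),\quad\text{where}\quad Q(a)=\|\Delta a\|^2+2\ip aa_{\Theta_0}.
\]
\end{lem}

\begin{proof}
Put $u=a+ib$ and assume first that $\Delta u\in C_c^\infty(\Xo)$. Then $|du|$ is bounded by Theorem \ref{schauder}. Apply the Bochner--Kodaira identity
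\[
\|\nabla^{0,1}\gamma\|^2=\|\bar\p\gamma\|^2+\|\bar\p^*\gamma\|^2-\int\rho(\gamma,\gamma)\,\om^n
\]
to the compactly supported form $\gamma=\chi_k\bar\p u$. The terms containing $d\chi_k$ tend to zero in $L^2$, so
\[
\|\bar\p V_u\|^2=\|\Delta u\|^2-\int\rho(\bar\p u,\bar\p u)\,\om^n
=\|\Delta u\|^2+2\int i\p\bar u\wedge\bar\p u\wedge\Theta_0 .
\]
The second equality is pointwise and uses $\tr_\om\rho=\Sb$. The form $i\p\bar u\wedge\bar\p u$ is the $(1,1)$-part of $da\wedge d^ca+db\wedge d^cb-da\wedge db$. Since $\Theta_0$ is closed and bounded, and $C_c^\infty(\Xo)$ is dense in $W$, we have $\int da\wedge db\wedge\Theta_0=0$. This proves the identity in this case.

In general, approximate $\Delta u$ in $L^2$ by $f_k\in C_c^\infty(\Xo)$ of mean zero, and solve $\Delta u_k=f_k$ weakly. Then $du_k\to du$ in $L^2$. The identity for $u_k-u_l$ shows that $\bar\p V_{u_k}$ converges in $L^2$, so we may pass to the limit.
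\end{proof}

Let $\cP$ be the space of \textbf{Killing potentials}: those $h\in W$ of mean zero for which $\Delta h\in L^2$ and $V_h$ is holomorphic on $\Xo$. Recall that the Lie algebra $\mathfrak g$ of $G$ consists of the holomorphic vector fields which are tangent to $D$ and have a smooth holomorphy potential with respect to $\om_0$.

\begin{lem}\label{aut}
The elements of $\cP$ are continuous on $X$, and $u\mapsto V_u$ is an isomorphism from $\cP\otimes\CC$ onto $\mathfrak g$.
\end{lem}

\begin{proof}
If $V=V_u$ is holomorphic, then in a chart near $D$
\begin{equation}\label{div}
\Delta u=\p_jV^j+(\beta-1)\frac{V^1}{z_1}+V(F)+V(f),
\end{equation}
where $f$ is smooth. Let $u\in\cP\otimes\CC$. Since $\om\ge C^{-1}\om_0$, the field $V$ is square integrable for $\om_0$, and so extends holomorphically to $X$. As $|dF|$ is bounded and $\beta\ne1$, \eqref{div} gives $V^1/z_1\in L^2$. Hence $V$ is tangent to $D$. It follows that $V(\varphi)$ is continuous on $X$. On $\Xo$ the $L^2$ function $u-V(\varphi)$ is a holomorphy potential of $V$ with respect to $\om_0$. Locally it differs from a smooth function on $X$ by an $L^2$ holomorphic function, so it extends smoothly. Thus $V\in\mathfrak g$ and $u$ is continuous.

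Conversely, let $V\in\mathfrak g$ have the smooth potential $u_0$, and put $u=u_0+V(\varphi)$, normalised to have mean zero. Then $V_u=V$, the functions $u$ and $|V|$ are bounded, and $\Delta u$ is bounded by \eqref{div}. So $a=\Rea u$ and $b=\Ima u$ lie in $W$. Lemma \ref{bochner} gives $\|\bar\p V_a\|^2+\|\bar\p V_b\|^2=\|\bar\p V\|^2=0$, that is, $a,b\in\cP$.
\end{proof}

Let $K\subset G$ be the identity component of the stabiliser of $\om$. It is compact, since it is closed and acts by projective unitary transformations on $H^0(X,kL)$ with its $L^2$ product. The fields $\Ima V_h$, $h\in\cP$, preserve $\om$, and they form a real form of $\mathfrak g$ by Lemma \ref{aut}. So $G$ is the complexification of $K$, and \emph{$G$ is reductive}. If $\sigma_h$ denotes the time one flow of $\Rea V_h$, the Cartan decomposition reads
\begin{equation}\label{cartan}
G=K\cdot\{\sigma_h:h\in\cP\}=\{\sigma_h:h\in\cP\}\cdot K .
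\end{equation}
The subspace $\cP^K$ of $K$-invariant elements corresponds to the centre of the Lie algebra of $K$.

For $g\in G$, define $\psi_g$ by $g^*\om=\om_{\psi_g}$ and $E(\psi_g)=0$. Then $\phi^g=\psi_g+\phi\circ g$ is a right action of $G$ on potentials which preserves $E$. Since $\psi_{g^{-1}}=-\psi_g\circ g^{-1}$, a change of variables gives
\begin{equation}\label{Ig}
\cI(\phi^g)=\cI(\phi)+\int\psi_{g^{-1}}\,\om_\phi^n .
\end{equation}
We abbreviate $\psi_{\sigma_h}$ to $\psi_h$. The Lie derivative of $\om$ along $\Rea V_h$ is $dd^ch$, and $h$ has mean zero and increases along its gradient flow. Hence
\begin{equation}\label{psi}
\psi_h=\int_0^1h\circ\sigma_{sh}\,ds\ge h,\qquad \psi_{th}=th+o(t)\ \text{ uniformly as }t\to0 .
\end{equation}

A potential $\phi$ is \textbf{balanced} if $\int h\,\om_\phi^n=0$ for all $h\in\cP$.

\begin{lem}\label{gauge}
The functional $\nu$ is $G$-invariant. Moreover, let $\phi$ be a potential, and either let $\cP'=\cP$, or let $\phi$ be $K$-invariant and $\cP'=\cP^K$. Then $h\mapsto\cI(\phi^{\sigma_h})$ attains its minimum on $\cP'$, and $\phi^{\sigma_h}$ is balanced at a minimum point.
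\end{lem}

\begin{proof}
Since $g$ preserves $D$, the cocycle property of the log $K$-energy gives $\nu(\phi^g)=\nu(\phi)+\nu(\psi_g)$. So $g\mapsto\nu(\psi_g)$ is an additive character, and it vanishes on $K$. By \eqref{R}, \eqref{Ig} and \eqref{psi},
\[
\nu(\psi_{th})\ge-C\cI(\psi_{th})=-C\int\psi_{-th}\,\om^n=o(t).
\]
An additive function of $t\in\RR$ with this property is zero. Invariance follows from \eqref{cartan}.

By \eqref{IJ} and \eqref{psi},
\[
(n+1)\cI(\phi^{\sigma_h})+C_0\ge J(\phi^{\sigma_h})\ge\sup h+\inf\phi-E(\phi).
\]
The right side tends to infinity with $h$, as $\cP$ is a finite dimensional space of functions of mean zero. So the minimum is attained, say at the potential $\phi'$. For $\kappa\in\cP'$, the function $t\mapsto\cI((\phi')^{\sigma_{t\kappa}})$ is least at $t=0$. This follows from \eqref{cartan} in the first case, and from $\sigma_h\sigma_{t\kappa}=\sigma_{h+t\kappa}$ in the second. Differentiating \eqref{Ig} gives $\int\kappa\,\om_{\phi'}^n=0$. In the second case $\phi'$ is $K$-invariant, so this extends to all $\kappa\in\cP$ by averaging over $K$.
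\end{proof}

\section{Review of log stabilities and geodesic rays}\label{sec3}

\subsection{Test configurations and log $K$-stability}
We follow \cite{BHJ17,OS}. A \textbf{test configuration} is a flat projective $\CC^*$-equivariant family $(\cX,\cL)\to\CC$ whose fibre over $1$ is $(X,L)$. We always take $\cX$ normal and $\cL$ a relatively ample $\mathbb Q$-line bundle. Let $\cD$ be the closure of the orbit of $D$, and let bars denote the canonical compactification over $\mathbb P^1$. Up to a positive factor depending only on $(X,L)$, the \textbf{log Donaldson--Futaki invariant} is
\[
DF=\frac1{L^n}\Big(\big(K_{\bar\cX/\mathbb P^1}+(1-\beta)\bar\cD\big)\cdot\bar\cL^n+\frac{\Sb}{n+1}\,\bar\cL^{n+1}\Big).
\]
We also use
\begin{equation}\label{MNA}
M^\NA=DF-\frac{(\cX_0-\cX_{0,\mathrm{red}})\cdot\bar\cL^n}{L^n}\le DF .
\end{equation}
Equality holds exactly when the central fibre $\cX_0$ is reduced.

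A test configuration is a \textbf{product} if it is induced by a $\CC^*$-action on $X$ which preserves $D$ and is linearised on a multiple of $L$. In that case $DF$ is the log Futaki invariant of the action, so it changes sign when the action is inverted. The pair is \textbf{log $K$-semistable} if $DF\ge0$ always holds. It is \textbf{log $K$-polystable} if, in addition, $DF=0$ precisely for products.

Let $J^\NA$ be the non-Archimedean $J$-functional of \cite{BHJ17}, let $T$ be the identity component of the centre of $G$, and let $N=\mathrm{Hom}(\CC^*,T)$. A test configuration is \textbf{$G$-equivariant} if the action of $G$ extends to $(\cX,\cL)$ and commutes with $\CC^*$. Multiplying its $\CC^*$-action by $\xi\in N$ gives the twist $\cX_\xi$. One defines $J^\NA(\cX_{\xi/d})$ as $d^{-1}$ times $J^\NA$ of the $\xi$-twist of the normalised base change of degree $d$, and extends to $N_\RR$ by continuity \cite{His,Li}. Put
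\[
J_T^\NA=\inf_{\xi\in N_\RR}J^\NA(\cX_\xi).
\]
The pair is \textbf{$G$-uniformly log $K$-stable} if, for some $\delta>0$, all $G$-equivariant test configurations satisfy $DF\ge\delta J_T^\NA$. It is \textbf{uniformly log $K$-stable} if, for some $\delta>0$, all test configurations satisfy $DF\ge\delta J^\NA$.

\subsection{Geodesic rays}
A \textbf{geodesic} is a path of potentials $\ell_t$, continuous in the sup norm, such that $\ell(x,w)=\ell_{\Rea w}(x)$ is $\om$-psh and solves $(\om+dd^c\ell)^{n+1}=0$. Any two potentials are joined by a unique geodesic, and $E$ is affine along it \cite[Section 2.2]{Bern}, \cite{GZ}. By the comparison principle,
\begin{equation}\label{comp}
t\mapsto\sup_X(\ell_t-\ell'_t)\quad\text{is convex for any two geodesics }\ell,\ell'.
\end{equation}

Suppose that $\ell_0=0$ and $\sup\ell_r=ar$. Then \eqref{comp} gives $\ell_r-a(r-t)\le\ell_t\le at$ for $0\le t\le r$, so that $\sup\ell_t=at$ (cf.\ \cite{Dar}). Hence
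\begin{equation}\label{linear}
J(\ell_t)\ \text{ is linear in $t$ along every geodesic starting at }0 .
\end{equation}

For $h\in\cP$, the holomorphic flow of $V_h/2$ lifts to a holomorphic one-parameter group $(\gamma_w)_{w\in\CC}$ of automorphisms of $L$. After multiplying $\gamma_w$ by a suitable $e^{aw}$, it pulls $0$ back to $\psi_{th}$, where $t=\Rea w$. Pulling back by the resulting biholomorphism of $X\times\CC$, we see that $t\mapsto\ell_t^{\sigma_{th}}$ is a geodesic whenever $\ell$ is a $K$-invariant geodesic. In particular $t\mapsto\psi_{th}$ is a geodesic.

\begin{thm}[{\cite{BB}, \cite[Theorem 1.2]{BDL17}}]\label{convex}
The functional $\nu$ is convex along geodesics, and lower semicontinuous under uniform convergence of potentials.
\end{thm}

This is the case of \cite{BDL17} in which the twisting current is $2\pi(1-\beta)[D]$.

Given a test configuration, choose a smooth $S^1$-invariant Fubini--Study metric on $\cL$. Pulling back its restriction to $\cX_\tau$ by the $\CC^*$-action gives a potential $\phi_t$, where $t=-\log|\tau|^2\ge0$.

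\begin{thm}\label{slope}
\begin{enumerate}
\item There is a geodesic ray $\ell'$ such that $\ell'_t-\phi_t$ is bounded on $X\times[0,\infty)$ \cite[Proposition 2.7]{Be16}.
\item As $t\to\infty$, we have $\nu(\phi_t)/t\to M^\NA$ and $J(\phi_t)/t\to J^\NA$ \cite[Theorems 3.6 and 4.2]{BHJ19}.
\end{enumerate}
\end{thm}

Both sides of the first limit are affine in $\beta$, so it does not matter whether $\beta$ is rational.

\begin{lem}\label{ray}
There is a unique geodesic ray $\ell$ with $\ell_0=0$ and $\ell_t=\phi_t+O(1)$. It satisfies
\[
\nu(\ell_t)\le t\,M^\NA,\qquad J(\ell_t)=t\,J^\NA .
\]
If the test configuration is $G$-equivariant, then $\ell_t$ is $K$-invariant and
\[
J(\ell_t^{\sigma_h})\ge t\,J_T^\NA\qquad\text{for all }h\in\cP^K .
\]
\end{lem}

\begin{proof}
Uniqueness follows from \eqref{comp}. Let $\ell^{(r)}$ be the geodesic on $[0,r]$ from $0$ to $\phi_r$. By \eqref{comp}, $|\ell^{(r)}-\ell'|\le C$ with $C$ independent of $r$. By \eqref{comp} again, $|\ell^{(r)}_t-\ell^{(r')}_t|\le2Ct/r$ for $t\le r\le r'$. So $\ell^{(r)}$ converges locally uniformly to the required ray, and
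\[
\nu(\ell_t)\le\liminf_{r\to\infty}\nu(\ell_t^{(r)})\le\lim_{r\to\infty}\frac tr\,\nu(\phi_r)=t\,M^\NA
\]
by Theorems \ref{convex} and \ref{slope}. The formula for $J$ follows from \eqref{linear} and Theorem \ref{slope}.

In the equivariant case $\phi_t^k=\phi_t+O(1)$ for $k\in K$, so $\ell_t^k=\ell_t$ by uniqueness. Identify $N_\RR$ with $\cP^K$ by $\xi(e^{-t/2})=\sigma_{th}$. For $\xi\in N$, the geodesic $\ell_t^{\sigma_{th}}$ is the ray of $\cX_\xi$, up to a linear function of $t$. Hence
\[
J(\ell_t^{\sigma_{th}})=t\,J^\NA(\cX_\xi)\ge t\,J_T^\NA .
\]
Base change of degree $d$ replaces $\ell_t$ by $\ell_{dt}$, so the same holds for rational $\xi$. The inequality extends to all $h\in\cP^K$ by continuity. For $t>0$ we may finally replace $h$ by $h/t$.
\end{proof}

\section{Results on stability}\label{sec4}

\subsection{The local estimate}

\begin{thm}\label{local}
There are constants $c,\eps_0>0$ such that $\nu(\phi)\ge c\,\cI(\phi)$ for every balanced potential $\phi$ with $\cI(\phi)\le\eps_0$.
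\end{thm}

\begin{proof}
By \eqref{IJ} we may work with $I$ instead of $\cI$, and the case $I(\phi)=0$ is clear. If the statement fails, there are balanced potentials $\phi_j$ with
\[
\int\phi_j\,\om^n=0,\qquad 0<\eps_j^2:=I(\phi_j)\to0,\qquad \nu(\phi_j)\le\eps_j^2/j .
\]
Write $\Omega_j$ and $\Theta_j$ for $\Omega_{\phi_j}$ and $\Theta_{\phi_j}$, and put $u_j=\phi_j/\eps_j$. Then
\[
\ip{u_j}{u_j}_{\Omega_j}=1,\qquad\ip{u_j}{u_j}\le n .
\]
So $u_j$ is bounded in $W$ and in $L^q$. Along a subsequence, it converges weakly in $W$ and strongly in $L^2$ to a function $u$ of mean zero. Since $|R|\le CI$, the number
\[
H=\liminf_{j\to\infty}\ \eps_j^{-2}\Ent(\phi_j)
\]
is finite.

\medskip
\noindent\emph{Step 1: pairings with a test function.}
Let $(\Gamma_j,\Gamma_0)$ be either $(\Omega_j,\Omega_0)$ or $(\Theta_j,\Theta_0)$. We claim that for $v\in C_c^\infty(\Xo)$,
\begin{equation}\label{lin}
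\ip v{u_j}_{\Gamma_j}\to\ip vu_{\Gamma_0},\qquad\ip vv_{\Gamma_j}\to\ip vv_{\Gamma_0}.
\end{equation}
We have $\Gamma_j-\Gamma_0=\eps_j\,dd^cu_j\wedge\Sigma_j$, where $\Sigma_j$ is a linear combination, with fixed coefficients, of products of $\om$, $\rho$ and $\om_{\phi_j}$. (If $n=1$, then $\Sigma_j=0$.) The expression
\[
\ip ab_{dd^cf\wedge\Sigma_j}=-\int a\,dd^cb\wedge dd^cf\wedge\Sigma_j
\]
is symmetric in $a$, $b$ and $f$. Therefore
\[
\ip v{u_j}_{\Gamma_j-\Gamma_0}=\eps_j\ip{u_j}{u_j}_{dd^cv\wedge\Sigma_j},\qquad
\ip vv_{\Gamma_j-\Gamma_0}=\eps_j\ip v{u_j}_{dd^cv\wedge\Sigma_j}.
\]
Both are $O(\eps_j)$ by \eqref{cs}, because $\ip vv_{\Omega_j}\le C\int\om\wedge\Omega_j=nC$. As $\Gamma_0$ is a bounded form, \eqref{lin} follows from weak convergence.

\medskip
\noindent\emph{Step 2: the entropy.}
Integrating Young's inequality $x\log x-x\ge xy-e^y$ gives, for every bounded function $f$,
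\begin{equation}\label{young}
\Ent(\phi_j)\ge\int f\,(\om_{\phi_j}^n-\om^n)-\int(e^f-1-f)\,\om^n .
\end{equation}
We take
\[
f=f_j=\eps_j(v+\kappa-\lambda u_j),\qquad v\in C_c^\infty(\Xo),\quad\kappa\in\cP,\quad\lambda\in\RR .
\]
Since $\phi_j$ is balanced, $\kappa$ does not contribute to the first integral, which equals $\eps_j^2(\lambda-\ip v{u_j}_{\Omega_j})$.

For the second integral, note that $\phi_j\to0$ in $L^1$. So Theorem \ref{skoda} applies to the compact set $\{\varphi+\phi_j\}_j\cup\{\varphi\}$ of bounded functions. We also have $\sup\phi_j\le C_0$, and the density of $\om^n$ lies in $L^{1+\delta}(\om_0^n)$ for some $\delta>0$. Hence $e^{|f_j|}$ is bounded in $L^a(\om^n)$ for every finite $a$. Choose $2<p<q$. Then $|e^y-1-y-y^2/2|\le C|y|^pe^{|y|}$, and H\"older's inequality gives
\[
\int|f_j|^pe^{|f_j|}\om^n\le C\|f_j\|_{L^q}^p=O(\eps_j^p)=o(\eps_j^2).
\]
Dividing \eqref{young} by $\eps_j^2$ and using \eqref{lin}, we obtain
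\[
H\ge\lambda-\ip vu-\tfrac12\|v+\kappa-\lambda u\|^2 .
\]
By density this holds for all $v\in W$. Substitute $v=w-\kappa+\lambda u$:
\begin{equation}\label{key}
H\ge\lambda\big(1-\ip uu\big)+\ip\kappa u-\ip wu-\tfrac12\|w\|^2 .
\end{equation}
Here $\lambda\in\RR$, $\kappa\in\cP$ and $w\in W$ are arbitrary, while $H$ is finite. Varying them one at a time, we conclude that
\begin{equation}\label{three}
\ip uu=1,\qquad\ip\kappa u=0\ \text{ for all }\kappa\in\cP,\qquad\tfrac12\|\Delta u\|^2\le H .
\end{equation}

\medskip
\noindent\emph{Step 3: the remaining term.}
Let $v\in C_c^\infty(\Xo)$. By \eqref{lin} and $\ip uu=1$,
\[
\ip{u_j-v}{u_j-v}_{\Omega_j}\to1-2\ip vu+\ip vv=\ip{u-v}{u-v}.
\]
On the other hand, \eqref{R} gives
\[
\eps_j^{-2}R(\phi_j)=\ip{u_j-v}{u_j-v}_{\Theta_j}+2\ip v{u_j}_{\Theta_j}-\ip vv_{\Theta_j}.
\]
By \eqref{cs}, the first term on the right has absolute value at most $C\ip{u-v}{u-v}+o(1)$, with $C$ independent of $v$. The other two converge by \eqref{lin}. Letting $j\to\infty$ and then $v\to u$ in $W$, we find that $\eps_j^{-2}R(\phi_j)\to\ip uu_{\Theta_0}$.

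Now \eqref{three} and Lemma \ref{bochner} yield
\[
0\ge\liminf_{j\to\infty}\eps_j^{-2}\nu(\phi_j)\ge\tfrac12\|\Delta u\|^2+\ip uu_{\Theta_0}=\tfrac12\|\bar\p V_u\|^2 .
\]
So $u\in\cP$, and taking $\kappa=u$ in \eqref{three} gives a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Reductivity was proved in Section \ref{sec2}. Let $\ell$ be the ray attached to a test configuration by Lemma \ref{ray}, and put
\[
m(t)=\min_{h\in\cP'}\cI(\ell_t^{\sigma_h}).
\]
We take $\cP'=\cP$ for (1) and (2), and $\cP'=\cP^K$ for (3), where $\ell$ is $K$-invariant. The function $m$ is non-negative, vanishes at $0$, and is continuous by \eqref{IJ}. By Lemma \ref{gauge}, the minimum is attained at a balanced potential with the same log $K$-energy as $\ell_t$. So Theorem \ref{local}, Lemma \ref{ray} and \eqref{MNA} give
\begin{equation}\label{star}
c\,m(t)\le\nu(\ell_t)\le t\,M^\NA\le t\,DF\qquad\text{whenever }m(t)\le\eps_0 .
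\end{equation}

\subsubsection{Log $K$-semistability}
Apply \eqref{star} with a small $t>0$. It gives $DF\ge M^\NA\ge0$.\qed

\subsubsection{Log $K$-polystability}
For a product, semistability applied to the action and its inverse gives $DF=0$. Conversely, suppose that $DF=0$. Then $M^\NA=DF$, so $\cX_0$ is reduced.

By \eqref{star}, the continuous function $m$ takes no value in $(0,\eps_0]$. Hence it vanishes identically. As $\cI$ vanishes only on constants, for each $r>0$ there are $h\in\cP$ and $b\in\RR$ with $\ell_r=\psi_{rh}+br$. By uniqueness of geodesics,
\[
\ell_t=\psi_{th}+bt\qquad\text{for }0\le t\le r .
\]
The derivative at $t=0$ is $h+b$, so $h$ and $b$ do not depend on $r$. Thus there is a holomorphic one-parameter group $\gamma_w$ of automorphisms of $L$, covering a subgroup of $G$, which pulls $0$ back to $\ell_{\Rea w}$ for $\Rea w\ge0$. For imaginary $w$ it preserves the metric. So it acts on $H^0(X,kL)$ as $e^{-wA/2}$, where $A$ is diagonalisable with real eigenvalues.

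Let $k$ be sufficiently divisible and $0\ne s\in H^0(X,kL)$. Extend $s$ to a $\CC^*$-invariant section $\bar s$ of $k\cL$ over $\cX\setminus\cX_0$, and let $\lambda(s)$ be the largest integer $\lambda$ for which $\tau^{-\lambda}\bar s$ is regular on $\cX$. Since $\cX_0$ is reduced, $\tau^{-\lambda(s)}\bar s$ is non-zero at some point of $\cX_0$. As $t=-\log|\tau|^2\to\infty$, we therefore have, up to factors bounded above and below,
\[
e^{-\lambda(s)t}\asymp\sup_{\cX_\tau}|\bar s|^2=\sup_X|s|^2e^{-k\phi_t}\asymp\sup_X|s|^2e^{-k\ell_t}=\sup_X|e^{-tA/2}s|^2 .
\]
So $\lambda(s)$ is the least eigenvalue of $A$ that occurs in $s$. In particular all eigenvalues are integers, and $\gamma_w$ defines a $\CC^*$-action on $(X,kL)$ with parameter $\tau=e^{-w/2}$. This action preserves $D$. In the product which it induces, the invariant extension of $s$ is $\tau^As$, so the product has the same function $\lambda$. Finally, $\lambda$ determines the section ring of $(\cX,\cL)$, because
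\[
H^0(\cX,k\cL)=\bigoplus_{j\in\mathbb Z}\tau^{-j}\{\bar s:\lambda(s)\ge j\},\qquad\lambda(0)=\infty .
\]
As $\cL$ is relatively ample, $(\cX,\cL)$ is equivariantly isomorphic to the product. The isomorphism is the identity over $1$, so it takes $\cD$ to $D\times\CC$.\qed

\subsubsection{$G$-uniform log $K$-stability}
Let the test configuration be $G$-equivariant. By semistability we may assume that $J_T^\NA>0$. Lemma \ref{ray} and \eqref{IJ} give
\[
t\,J_T^\NA\le(n+1)\,m(t)+C_0 .
\]
So $m$ is unbounded, and $m(t_0)=\eps_0$ for some $t_0>0$. At this time \eqref{star} gives $c\,\eps_0\le t_0\,DF$. Eliminating $t_0$, we obtain
\[
DF\ge\frac{c\,\eps_0}{(n+1)\eps_0+C_0}\,J_T^\NA ,
\]
and the constant does not depend on the test configuration.\qed

\subsubsection{Uniform log $K$-stability}
If $G$ is trivial, every test configuration is $G$-equivariant and $J_T^\NA=J^\NA$. So (4) is a special case of (3).\qed

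\begin{rem}
The uniqueness theorem of \cite{Z1} follows in this setting as well. If $\nu(\phi)\le0$, then $\nu\le0$ on the geodesic from $0$ to $\phi$. As above, $m$ vanishes identically along it, so $\om_\phi$ lies in the $G$-orbit of $\om$. Given two cscK cone metrics, apply this with $\om$ the one whose log $K$-energy is larger.
\end{rem}

\end{document}
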